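# A parity proof of Konstantinov's theorem on the Chiang Lagrangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konstantinov proved that the Chiang Lagrangian in $\mathbb{CP}^3$ carries a rank 2 local system over $\mathbb F_2$ with vanishing obstruction and non-zero Floer cohomology. His proof uses a classification of holomorphic discs and a computer calculation. We give a one-page proof that does not require finding any holomorphic disc. The local system has fibre $\mathbb F_4$, and for topological reasons every Maslov 2 disc has antilinear monodromy. We also prove his corollary, that the Chiang Lagrangian cannot be displaced from $\mathbb{RP}^3$, without using Fukaya categories.

## 1. Introduction

Regard $\mathbb{CP}^3$ as the space of unordered triples of points on $S^2$. The Chiang Lagrangian $L_\Delta$ [Ch] consists of the equilateral triangles inscribed in great circles. It is the orbit $SU(2)/\Gamma=S^3/\Gamma$, where
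$$\Gamma=\langle a,b\mid a^6=1,\ b^2=a^3,\ bab^{-1}=a^{-1}\rangle$$
is the binary dihedral group of order 12. The element $a$ rotates the triangle in its plane through $2\pi/3$, and $a^3=-I$.

Write $\mathbb F_4=\{0,1,\zeta,\zeta^2\}$. Let $\Gamma$ act on it by
$$a\cdot v=\zeta v,\qquad b\cdot v=v^2 .$$
These maps are $\mathbb F_2$-linear and satisfy the relations. They define a rank 2 local system $W$ over $\mathbb F_2$ on $S^3/\Gamma$. In the basis $(\zeta,\zeta^2)$ their matrices are exactly those used in [Ko].

**Theorem 1.** *Let $L\subset\mathbb{CP}^3$ be any Lagrangian diffeomorphic to $S^3/\Gamma$, for example $L_\Delta$. Then*
$$m_0(L,W)=0\qquad\text{and}\qquad HF^*((L,W),(L,W))\neq0 .$$

**Theorem 2.** *We have $HF^*((L_\Delta,W),\mathbb{RP}^3)\cong\mathbb F_2^{\,4}$. In particular, no Hamiltonian isotopy displaces $L_\Delta$ from $\mathbb{RP}^3$.*

### Previous results

Evans and Lekili [EL] showed that the ordinary Floer cohomology of $L_\Delta$ over a field is non-zero only in characteristic 5. Theorem 1 for $L_\Delta$ is the main theorem of Konstantinov [Ko, Theorem 1.1], who also found that the cohomology has dimension 2 in each parity. His proof uses:

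- the Evans–Lekili regularity and classification results for discs of Maslov index 2 and 4;
- the parallel transport along 24 gradient lines and 20 pearly trajectories, twelve of them read from computer plots;
- a transversality check for these trajectories;
- a computer calculation of the ranks of two $16\times16$ matrices.

He deduces non-displaceability from $\mathbb{RP}^3$ by extending Abouzaid's split-generation criterion [Ab] and applying a theorem of Tonkonog [To]. I know of no other proof of either result, though I have not seen Konstantinov's doctoral thesis. The later paper [KaS, §4.2] quotes his result.

### What is new

The proof of Theorem 1 in Section 3 uses none of the four ingredients above. Beyond the definition of Floer cohomology, it needs only Oh's decomposition of the differential. The only property of $L$ it uses is the diffeomorphism type.

Sections 4 and 5 are supplements. Section 4 recovers the exact dimension. Section 5 proves Theorem 2 from four intersection points and the identity $d^2=0$. In [Ko] only the non-vanishing of that group is shown.

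The local system is Konstantinov's, and the use of covering spaces follows Damian [Da]. Section 3 is modelled on the familiar argument that middle-degree cohomology survives when the minimal Maslov number is $\dim L+1$ [Oh2, Se1, KoS]. The new observation is that this argument applies to $(L_\Delta,W)$, although $L_\Delta$ has minimal Maslov number 2.

## 2. Standard Floer theory

All our Lagrangians lie in $\mathbb{CP}^3$ and are closed, connected and orientable, with finite fundamental group. Orientability makes all Maslov indices even. Some multiple of each disc class comes from $H_2(\mathbb{CP}^3)$, where $\mu=2c_1$. So the Lagrangians are monotone, with a common constant $\lambda>0$: area equals $\lambda\mu$.

Local systems are over $\mathbb F_2$, and $P_\gamma$ denotes parallel transport along $\gamma$. We use three standard facts about moduli spaces. The first two are needed just to define the terms in Theorem 1.

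**(F1) Discs** [Oh1, La]. For a generic compatible almost complex structure, the Maslov 2 holomorphic discs on $L$ with one boundary marked point form a closed 3-manifold $\mathcal M$, with a smooth evaluation map $\mathrm{ev}\colon\mathcal M\to L$.

For a local system $E$ and a regular value $x$ of $\mathrm{ev}$, the obstruction is
$$m_0(L,E)_x=\sum_{u\in \mathrm{ev}^{-1}(x)}P_{\partial u}\ \in\operatorname{End}(E_x).$$
It is parallel. Indeed, let $\gamma$ be a path between regular values $x$ and $y$, transverse to $\mathrm{ev}$. The fibre product of $\gamma$ and $\mathrm{ev}$ is a compact 1-manifold, along which $P_{\partial u}$ varies by parallel transport. Summing over its boundary gives $(m_0)_y=P_\gamma\,(m_0)_x\,P_\gamma^{-1}$. Thus
$$m_0(L,E)\in H^0(L;\operatorname{End}E).\tag{1}$$

**(F2) Strips** [Oh1]. Let $L_0$ and $L_1$ be transverse, and choose a regular family of almost complex structures. Modulo translation, there are finitely many holomorphic strips of index 1. Those of index 2 compactify to a compact 1-manifold. Its boundary consists of broken strips, and of constant strips with a Maslov 2 disc attached on one side.

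Given local systems $E_i$ on $L_i$, set
$$CF=\bigoplus_{x\in L_0\cap L_1}\operatorname{Hom}(E_{0,x},E_{1,x}),\qquad d\alpha=\sum_u P_{\gamma_1(u)}\,\alpha\,P_{\gamma_0(u)} .$$
For $\alpha$ in the summand at $x$, the sum runs over index 1 strips with input $x$. If $u$ has output $y$, its boundary paths are $\gamma_0(u)$, from $y$ to $x$ in $L_0$, and $\gamma_1(u)$, from $x$ to $y$ in $L_1$. Intersection signs give a $\mathbb Z/2$-grading for which $d$ is odd.

The homotopy classes of the boundary paths are constant on components of the compactified moduli spaces. Hence
$$d^2\alpha=m_0(L_1,E_1)\,\alpha+\alpha\, m_0(L_0,E_0).$$
When both obstructions vanish, $HF^*$ is the cohomology of $d$. The usual continuation maps, weighted by parallel transport in the same way, show that it is independent of choices and invariant under Hamiltonian isotopy of either Lagrangian. This is the definition used in [Ko]; compare [Da, §2].

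**(F3) Oh's decomposition** ([Oh2]; see also [Bi, §5] and [Da, §2.3]). Let $L_0=L$. Let $L_1$ be the graph of the differential of a small Morse function in a Weinstein neighbourhood, identified with $L$ by projection. The intersection points are the critical points, graded by the Morse index $|x|$. Each strip $u$ closes up along the cotangent fibres to a topological disc $\bar u$ on $L$, whose boundary is $\gamma_0(u)$ followed by $\gamma_1(u)$.

For suitable regular data, every index 1 strip with input $x$ and output $y$ satisfies
$$|y|=|x|+1-\mu(\bar u),\qquad \mu(\bar u)\ge0 .$$
The strips with $\mu(\bar u)=0$ stay in the neighbourhood. They correspond bijectively to the isolated gradient lines, and both boundary paths are homotopic to the corresponding line.

Take $E_0=E_1=E$. Since $\dim L=3$, we obtain
$$CF=C^0\oplus C^1\oplus C^2\oplus C^3,\qquad d=d_0+d_1+d_2,$$
where $d_k$ counts strips with $\mu(\bar u)=2k$ and has degree $1-2k$. Here $(C^*,d_0)$ is the Morse complex computing $H^*(L;\operatorname{End}E)$.

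## 3. Proof of Theorem 1

Every $\mathbb F_2$-linear endomorphism of $\mathbb F_4$ is uniquely the sum of a *linear* map $v\mapsto sv$ and an *antilinear* map $v\mapsto tv^2$, with $s,t\in\mathbb F_4$. This is a $\mathbb Z/2$-grading of the endomorphism algebra. Elements of the index 2 subgroup $\langle a\rangle$ act linearly, and all other elements of $\Gamma$ act antilinearly. Conjugation by $\Gamma$ therefore preserves the grading, and we get a splitting of local systems
$$\operatorname{End}W=E^+\oplus E^-$$
into linear and antilinear parts.

**Lemma 3.** *The monodromy of $W$ around the boundary of any topological disc of Maslov index 2 is antilinear.*

*Proof.* Suppose the boundary of a disc $u$ lies in $\langle a\rangle$. The relation $bab^{-1}=a^{-1}$ gives $2[a]=0$ in $H_1(L;\mathbb Z)$. So $2[u]$ comes from $H_2(\mathbb{CP}^3;\mathbb Z)$, where $\mu=2c_1$ takes values in $8\mathbb Z$. Hence $4$ divides $\mu(u)$. ∎

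**Lemma 4.** *We have $H^k(L;E^+)\cong\mathbb F_2$ for $0\le k\le3$, and $H^*(L;E^-)=0$.*

*Proof.* The fibre of $E^+$ has basis $\{\zeta,\zeta^2\}$. Conjugation by $a$ fixes both basis elements, and conjugation by $b$ swaps them. So $E^+$ is the push-forward of the constant system $\mathbb F_2$ from the double cover $S^3/\langle a\rangle$. This cover is a lens space with fundamental group $\mathbb Z/6$, and its mod 2 cohomology is $\mathbb F_2$ in each degree from 0 to 3.

On the fibre of $E^-$, conjugation by $a$ multiplies $t$ by $\zeta^{-1}$. So the central idempotent $e=1+a^2+a^4\in\mathbb F_2[\Gamma]$ acts on this fibre as zero. Let $S$ be the mod 2 cellular chain complex of $S^3$, for a cell structure lifted from $L$. Since $e$ acts as the identity on $H_*(S^3;\mathbb F_2)$, the summand $(1-e)S$ is acyclic. It is a bounded complex of projective $\mathbb F_2[\Gamma]$-modules, so it is contractible. Therefore
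$$C^*(L;E^-)=\operatorname{Hom}_\Gamma(S,E^-)=\operatorname{Hom}_\Gamma((1-e)S,E^-)$$
is acyclic. ∎

**The obstruction vanishes.** By (1) and Lemma 3, $m_0(L,W)$ lies in $H^0(L;E^-)$. This group is zero by Lemma 4.

**The cohomology is non-zero.** We now know that $d^2=0$. In the complex of (F3), the degree 0 part of this equation is $d_0d_1=d_1d_0$.

Split $C^k=C^k_+\oplus C^k_-$ into linear and antilinear parts. The Morse differential $d_0$ preserves this splitting. A strip counted by $d_1$ acts by
$$\alpha\longmapsto P_{\gamma_1}\alpha P_{\gamma_0}=P_{\partial\bar u}\circ\big(P_{\gamma_0}^{-1}\alpha P_{\gamma_0}\big),$$
and $P_{\partial\bar u}$ is antilinear by Lemma 3. So **$d_1$ exchanges $C_+$ and $C_-$**.

By Lemma 4 there is a $d_0$-cocycle $z\in C^1_+$ that is not $d_0$-exact. We show that it defines a non-zero Floer class.

*It is $d$-closed.* We have $dz=d_1z\in C^0_-$, and $d_0d_1z=d_1d_0z=0$. Since $H^0(L;E^-)=0$, it follows that $dz=0$.

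*It is not $d$-exact.* If it were, then by parity $z=d(w_0+w_2)$ with $w_k\in C^k$. Write $w_k=w_k^++w_k^-$. The components of this equation in $C^3_-$ and $C^1_+$ are
$$d_0w_2^-=0,\qquad z=d_0w_0^++d_1w_2^- .$$
Since $H^2(L;E^-)=0$, we have $w_2^-=d_0v$ for some $v$. Then $z=d_0(w_0^++d_1v)$, contrary to the choice of $z$.

This proves Theorem 1. ∎

## 4. The exact dimension

**Proposition 5.** *In Theorem 1, $HF^{\mathrm{even}}\cong HF^{\mathrm{odd}}\cong\mathbb F_2^{\,2}$.*

*Proof.* The decomposition $d=d_0+d_1+d_2$ gives Oh's spectral sequence. Its first page is $H^*(L;\operatorname{End}W)=H^*(L;E^+)$, and its $r$-th differential has degree $1-2r$. The first differential vanishes, because it takes values in $H^*(L;E^-)=0$. The only other possible differential is $H^3\to H^0=\mathbb F_2$. If this were non-zero, every Floer cocycle in $C^0$ would be exact.

We now use the standard fact that self-Floer cohomology is a unital ring. The product and unit are defined by the moduli spaces of [Sh, §2], weighted by parallel transport as in (F2). The unit counts rigid perturbed discs with a single output $y$. Such a disc closes up to a class of Maslov index $-|y|$, whose area is bounded below by a constant that tends to 0 with the perturbation. Monotonicity forces $|y|=0$, so the unit is represented in $C^0$.

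By Theorem 1 the unit is non-zero. Hence the spectral sequence degenerates, and Lemma 4 gives the dimensions. ∎

## 5. Proof of Theorem 2

Write $L=L_\Delta$ and $K=\mathbb{RP}^3$. Since $2H_1(K;\mathbb Z)=0$, the argument of Lemma 3 shows that $K$ bounds no disc of Maslov index 2. So every local system on $K$ has zero obstruction.

### Step 1. The intersection

View $\mathbb{CP}^3$ as the projective space of binary cubics, with unitary basis $x^3,\sqrt3x^2y,\sqrt3xy^2,y^3$. Then $K$ consists of the real cubics. On triples of roots, complex conjugation acts by reflecting $S^2$ in a plane $\Pi$.

This reflection preserves $L$, so $L\cap K$ is the fixed set of an involution of $L$. It is therefore a submanifold with tangent space $TL\cap TK$; that is, the intersection is clean. A reflection that preserves a triangle fixes either three vertices or one. So, as noted in [Ko], the intersection consists of two circles.

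- $Z_1$ consists of the triangles lying in $\Pi$. One circuit is a rotation through $2\pi/3$, which represents a conjugate of $a^{\pm1}$. The monodromy of $W$ around $Z_1$ is $\zeta^{\pm1}$.
- $Z_2$ consists of the triangles perpendicular to $\Pi$ with one vertex in $\Pi$. One circuit is a rotation through $2\pi$ about the normal to $\Pi$. This lifts to a path from $I$ to $-I=a^3$ in $SO(2)\subset SU(2)$, so the monodromy of $W$ around $Z_2$ is trivial. The same path takes a real cubic $g$ to $-g$ through real cubics, so $Z_2$ generates $\pi_1(K)=\mathbb Z/2$.

### Step 2. The small strips

By Poźniak's normal form [Po, Proposition 3.4.1], near a compact clean intersection $Z$ the pair $(L,K)$ is symplectomorphic to the zero section and the conormal bundle of $Z$ in $T^*L$. As $L$ is orientable, the circles $Z_i$ have trivial normal bundles in $L$. They therefore have disjoint compact neighbourhoods $U_i$, embedded in $T^*S^1\times\mathbb C^2$, in which
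$$L=S^1\times\mathbb R^2,\qquad K=S^1\times i\mathbb R^2 .$$

Perturb $K$ by the Hamiltonian $\delta\cos\theta$, where $\theta$ is the coordinate on $S^1$, cut off outside the $U_i$. For small $\delta>0$ there are exactly four intersection points, all transverse: $p_0,p_1\in U_1$ and $q_0,q_1\in U_2$. Use the product complex structure on each $U_i$.

For a strip contained in $U_i$, the $\mathbb C^2$-component has zero area by Stokes' theorem, and so is constant. The other component is a strip in the cylinder between the zero section and the graph of $\pm\delta\sin\theta$. The non-constant strips of this kind are the two lunes between these curves. Each has area $2\delta$ and index 1, and is regular [Se2, §13].

The two lunes have the same input and the same output. Label the points so that the inputs are $p_0$ and $q_0$. On each Lagrangian, the boundary paths of the two lunes differ by one circuit of $Z_i$. All other strips are made regular by choosing the almost complex structure generically outside $U_1\cup U_2$.

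**Claim.** *For small $\delta$, there cannot be both an index 1 strip $q_0\to p_1$ and an index 1 strip $p_0\to q_1$.* (Arrows go from input to output.)

A strip joining $U_1$ to $U_2$ crosses a fixed shell around $Z_1$ inside $U_1$, where the two Lagrangians stay a definite distance apart. By the monotonicity lemma [Si, §4], its area is at least some $\hbar>0$ independent of $\delta$.

Suppose both strips exist. Join them to one reversed lune from each $U_i$. The result is an annulus with one boundary circle on each Lagrangian, of Maslov index $1+1-1-1=0$. Since $\mathbb{CP}^3$ is simply connected, we can cap off one boundary circle, so area equals $\lambda\mu$ for such annuli too. The area is thus zero. But it is also at least $2\hbar-4\delta$, a contradiction when $\delta<\hbar/2$. This proves the Claim.

### Step 3. The differential

Let $\Lambda=\mathbb F_2[\varepsilon]/(\varepsilon^2)$. Give $K$ the local system with fibre $\Lambda$ on which the generator of $\pi_1(K)$ acts by $1+\varepsilon$. Both obstructions vanish, so $CF((L,W),(K,\Lambda))$ is a complex of $\Lambda$-modules. It has a free summand $C(x)=\operatorname{Hom}(W_x,\Lambda)$ of rank 2 at each of the four points. Its reduction modulo $\varepsilon$ is $CF((L,W),K)$.

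Write $d_{yx}\colon C(x)\to C(y)$ for the components of $d$. By monotonicity, index 1 strips with the same ends have the same area. Those contributing to $d_{p_1p_0}$ or $d_{q_1q_0}$ thus have area $2\delta$. For small $\delta$, the shell estimate of Step 2 shows that they cannot leave $U_i$, so they are the lunes.

Up to composition with an isomorphism, each of these two components is therefore $\alpha\mapsto\alpha+T_K\,\alpha\,T_L$, where $T_K$ and $T_L$ are the monodromies around $Z_i$. Step 1 gives the following.

- For $d_{p_1p_0}$, this map is $\alpha\mapsto\alpha(1+\zeta^{\pm1})$ modulo $\varepsilon$. So $d_{p_1p_0}$ is invertible.
- For $d_{q_1q_0}$, this map is $\alpha\mapsto\varepsilon\alpha$. So $d_{q_1q_0}$ is $\varepsilon$ times an isomorphism.

Now divide out the contractible subcomplex $C(p_0)\oplus dC(p_0)$. This does not change the cohomology, either over $\Lambda$ or modulo $\varepsilon$. The quotient is $C(q_0)\oplus C(q_1)$. Its differential is odd, so it has two components,
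$$D\colon C(q_0)\to C(q_1),\qquad D'\colon C(q_1)\to C(q_0),$$
where
$$D=d_{q_1q_0}+d_{q_1p_0}\,d_{p_1p_0}^{-1}\,d_{p_1q_0}.$$
The second term vanishes by the Claim, so $D$ is $\varepsilon$ times an isomorphism. The identity $D'D=0$ then gives $\varepsilon D'=0$. As the modules are free, $D'$ is divisible by $\varepsilon$.

So both $D$ and $D'$ vanish modulo $\varepsilon$, and
$$HF^*((L,W),K)\cong\mathbb F_2^{\,2}\oplus\mathbb F_2^{\,2}.$$
Disjoint Lagrangians have zero Floer complex, so Hamiltonian invariance gives the last assertion of Theorem 2. ∎
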